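# A short barrier proof of the mean curvature formula for two-phase heat conductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sakaguchi proved that the mean curvature of a $C^2$ interface between two heat conductors can be read off from the $\sqrt t$ term of the temperature on the interface. We prove his theorem in full, including its locality and uniformity, by placing the temperature between two explicit functions on a small ball. The proof uses only the weak maximum principle and the signed distance function. The same functions also give a rate of convergence.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be open, $N\ge2$, and let $p\in\partial\Omega$. Suppose that $\Gamma=\partial\Omega\cap B_\rho(p)$ is a $C^2$ hypersurface with $\Omega$ lying locally on one side of it. Let the conductivity $\sigma$ be measurable and bounded between two positive constants on $\mathbb R^N$, with

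$$\sigma=\sigma_+\ \text{ in }B_\rho(p)\cap\Omega,\qquad \sigma=\sigma_-\ \text{ in }B_\rho(p)\setminus\Omega$$

for constants $\sigma_\pm>0$. Put $L=\partial_t-\operatorname{div}(\sigma\nabla\,\cdot\,)$, and let $u$ be the bounded solution of

$$Lu=0\ \text{ in }\mathbb R^N\times(0,\infty),\qquad u(\cdot,0)=\chi_\Omega .$$

As usual, $u$ is the weak solution, taken continuous for $t>0$ (see [8, Ch. III]). Thus $\nabla u\in L^2_{\rm loc}$, $0\le u\le1$, and $u(\cdot,t)\to\chi_\Omega$ in $L^2_{\rm loc}$ as $t\to0^+$.

Let $\kappa_1,\dots,\kappa_{N-1}$ be the principal curvatures of $\Gamma$ with respect to the outward normal, and let $H$ be their mean. The sign convention is that of [11]: $H=-1$ when $\Omega$ is the unit ball. Set

$$a=\frac{\sqrt{\sigma_+}}{\sqrt{\sigma_+}+\sqrt{\sigma_-}},\qquad c=\frac{\sqrt{\sigma_+}\sqrt{\sigma_-}}{\sqrt\pi\,(\sqrt{\sigma_+}+\sqrt{\sigma_-})}.$$

**Theorem 1** (Sakaguchi [11])**.** *For every $q\in\Gamma$,*

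$$\lim_{t\to0^+}\frac{u(q,t)-a}{\sqrt t}=c\,(N-1)H(q).$$

*The convergence is uniform on compact subsets of $\Gamma$, and hence on $\partial\Omega\cap B_{\rho'}(p)$ for every $0<\rho'<\rho$.*

### Previous work

For $\sigma_+=\sigma_-$ the formula can be obtained from the Gaussian kernel; see Evans [6, Theorem 4.1]. For two phases, the leading term $u\to a$ was established in [2] and [10]. Barriers of WKB type for the Laplace transform of $u$ were used in [2, 3, 10] to determine the mean curvature of stationary isothermic interfaces. Those constructions differentiate the curvatures and assume $C^6$ regularity.

To my knowledge, the only previous proof of Theorem 1 is the one in [11]. It has four stages.

1. Aronson's Gaussian bounds [1] reduce the problem to a bounded $C^2$ domain.
2. Barriers show that $u$ is within $O(\sqrt t)$ of the one-dimensional profile.
3. The interface is flattened and the solution is rescaled, following Ni and Takagi [9]. Dong's gradient estimates for laminates [5] give compactness for two successive blow-up limits, which are then identified.
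4. A further compactness argument gives uniformity.

Sakaguchi's recent paper on nonlinear diffusion [12] also obtains its second term by blow-up.

### What is new

We prove Theorem 1 by a single two-sided comparison. No heat kernel bounds, gradient estimates, flattening or blow-up limits are needed. There are two observations.

* An explicit function $w_k$, equal to $a+ck\sqrt t$ on $\Gamma$, is a supersolution near $q$ if $k>(N-1)H(q)$ and a subsolution near $q$ if $k<(N-1)H(q)$. Since $k$ is a constant, the curvature is never differentiated, and $C^2$ regularity is enough.
* A paraboloid centred at $q$ becomes a supersolution after it is creased along $\Gamma$ and a multiple of $t$ is added. This shows that everything outside a small ball affects $u(q,t)$ only by $O(t)$.

Section 3 contains the whole proof. Section 4 adds an error estimate that is not in [11]. For example, the remainder in $u(q,t)=a+c(N-1)H(q)\sqrt t+\cdots$ is $O(t^{(1+\alpha)/2})$ when $\Gamma$ is $C^{2,\alpha}$.

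The two summands of $w_k$ occur in [11] as the two blow-up limits, with $k=(N-1)H(q)$, and the first is also used there to build barriers. We verify what we need about them directly and use no result of [11]. Perturbing by $\pm\varepsilon$ and localizing with a quadratic term is a familiar device from Perron's method and viscosity solutions.

## 2. Two textbook facts

**The distance function.** Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. There is an open set $U$ with $\Gamma\subset U\subset B_\rho(p)$ such that

$$d\in C^2(U),\qquad |\nabla d|=1\ \text{ in }U,\qquad \Delta d=(N-1)H\ \text{ on }\Gamma. \tag{1}$$

See [7, Lemmas 14.16 and 14.17], and also [4]. The argument is local. If $n$ is the unit normal pointing into $\Omega$, the map $(y,\eta)\mapsto y+\eta n(y)$ is a local $C^1$ diffeomorphism at $\Gamma\times\{0\}$. Its inverse is $x\mapsto(y(x),d(x))$, where $y(x)$ is the nearest boundary point. Hence $\nabla d=n(y(x))$ is $C^1$, and $\Delta d=\operatorname{div}_\Gamma n=\sum_j\kappa_j$ on $\Gamma$.

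**The weak maximum principle.** *Let $B$ be a ball. Let $v$ be continuous on $\overline B\times(0,1]$, with $\nabla v\in L^2(B\times(\tau,1))$ for every $\tau\in(0,1)$. Suppose that $Lv\le0$ in distributions, that $v\le0$ on $\partial B\times(0,1]$, and that $v_+=\max(v,0)$ tends to $0$ in $L^2(B)$ as $t\to0^+$. Then $v\le0$.*

Indeed, after the usual Steklov averaging in time, testing with $v_+\in H^1_0(B)$ shows that $\int_Bv_+^2\,dx$ is nonincreasing in $t$. Its limit at $t=0$ is zero.

Our barriers will be continuous, and $C^2$ up to $\Gamma$ from each side, for $t>0$. For such a function $v$, let $\partial^\pm v$ be the limit of $\nabla v\cdot\nabla d$ on $\Gamma$ from the side $\pm d>0$. Integration by parts on each side gives, in distributions,

$$Lv=(v_t-\sigma\Delta v)+(\sigma_-\partial^-v-\sigma_+\partial^+v)\,\delta_\Gamma. \tag{2}$$

Here the first term is computed pointwise off $\Gamma$, and $\delta_\Gamma$ is surface measure on $\Gamma$.

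## 3. Proof of Theorem 1

Fix a compact set $K\subset\Gamma$. Choose $R>0$ so small that the compact set $K_R=\{x:\operatorname{dist}(x,K)\le R\}$ lies in $U$ and, in the operator norm,

$$\|D^2d\|\le\frac1{2R}\quad\text{on }K_R. \tag{3}$$

Let $q\in K$. No constant below depends on $q$, except $h$ in Step 3.

### Step 1. The functions $w_k$

For $\pm\eta\ge0$ and $t>0$, define

$$G(\eta,t)=\frac c{\sqrt t}\,e^{-\eta^2/(4\sigma_\pm t)},\qquad \Psi(\eta,t)=a+\frac c{\sigma_\pm}\int_0^{\eta/\sqrt t}e^{-\xi^2/(4\sigma_\pm)}\,d\xi .$$

Both functions are continuous at $\eta=0$, and both solve the heat equation $f_t=\sigma_\pm f_{\eta\eta}$ for $\pm\eta>0$. Since $c\sqrt{\pi/\sigma_-}=a$ and $c\sqrt{\pi/\sigma_+}=1-a$, the function $\Psi$ increases from $0$ to $1$ as $\eta/\sqrt t$ runs from $-\infty$ to $+\infty$.

We have $\sigma_\pm\Psi_\eta=G$ and $\sigma_\pm tG_\eta=-\frac12\eta G$. So for any constant $k$, the function $W=\Psi+ktG$ satisfies

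$$W_t-\sigma_\pm W_{\eta\eta}=kG,\qquad \sigma_\pm W_\eta=\bigl(1-\tfrac12k\eta\bigr)G\qquad(\pm\eta>0).$$

In particular, the flux $\sigma_\pm W_\eta$ is continuous at $\eta=0$. Now put

$$w_k(x,t)=\Psi(d(x),t)+kt\,G(d(x),t).$$

For $w_k$ the surface term in (2) vanishes. Off $\Gamma$ we have $\Delta w_k=W_{\eta\eta}+W_\eta\Delta d$, because $|\nabla d|=1$. Therefore

$$Lw_k=\bigl(k-\Delta d+\tfrac12k\,d\,\Delta d\bigr)\,G(d,t)\quad\text{in }U\times(0,\infty). \tag{4}$$

Since $u$ and $\Psi$ take values in $[0,1]$ and $0<tG\le c\sqrt t$, we also have

$$w_k(q,t)=a+ck\sqrt t,\qquad |u-w_k|\le1+c|k|\sqrt t. \tag{5}$$

Finally, $w_k(\cdot,t)\to\chi_\Omega$ boundedly and almost everywhere as $t\to0^+$. Hence $u-w_k\to0$ in $L^2(B_R(q))$.

### Step 2. A creased paraboloid

Let $A=7N\max(\sigma_+,\sigma_-)$ and

$$b(x,t)=|x-q|^2\Bigl(2-\frac{|d(x)|}R\Bigr)+At\qquad\text{for }|x-q|\le R,\ t>0 .$$

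We claim that

$$b(q,t)=At,\qquad b\ge|x-q|^2,\qquad Lb\ge0. \tag{6}$$

The first two statements are clear, since $|d(x)|\le|x-q|\le R$. For the third, we check both terms of (2).

On the side $\pm d>0$, (3) gives

$$\Delta b=2N\Bigl(2-\frac{|d|}R\Bigr)\mp\frac{4(x-q)\cdot\nabla d+|x-q|^2\Delta d}{R}\le4N+4+\frac N2\le7N .$$

Thus $b_t-\sigma\Delta b\ge0$ off $\Gamma$.

At a point $x\in\Gamma\cap B_R(q)$,

$$\partial^\pm b=4(x-q)\cdot\nabla d(x)\mp\frac{|x-q|^2}R .$$

Since $d(x)=d(q)=0$, Taylor's formula at $x$ and (3) give $|(x-q)\cdot\nabla d(x)|\le|x-q|^2/(4R)$. Hence $\partial^+b\le0\le\partial^-b$, so the surface term in (2) is nonnegative too. This proves (6).

### Step 3. Comparison

Put $h=\Delta d(q)=(N-1)H(q)$ and $m=1+\max_{K_R}|\Delta d|$. Let $0<\varepsilon\le1$, so that $|h\pm\varepsilon|\le m$. Since $\Delta d$ is uniformly continuous on $K_R$, there is $r\in(0,R]$, independent of $q$, such that

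$$|h-\Delta d(x)|+\tfrac12m^2|d(x)|\le\varepsilon\quad\text{for }x\in B:=B_r(q).$$

By (4) and $G>0$,

$$Lw_{h-\varepsilon}\le0\le Lw_{h+\varepsilon}\quad\text{in }B\times(0,\infty).$$

Let $C_\varepsilon=(1+cm)/r^2$, and consider the two functions

$$v=\pm(u-w_{h\pm\varepsilon})-C_\varepsilon b .$$

Each satisfies $Lv\le0$ by (6). On $\partial B\times(0,1]$ we have $C_\varepsilon b\ge1+cm$, so $v\le0$ there by (5). Also $v_+\le|u-w_{h\pm\varepsilon}|$, which tends to $0$ in $L^2(B)$ as $t\to0^+$. The maximum principle therefore gives

$$w_{h-\varepsilon}-C_\varepsilon b\ \le\ u\ \le\ w_{h+\varepsilon}+C_\varepsilon b\qquad\text{in }B\times(0,1].$$

At $x=q$ this reads

$$\Bigl|\frac{u(q,t)-a}{\sqrt t}-c\,(N-1)H(q)\Bigr|\le c\,\varepsilon+C_\varepsilon A\sqrt t\qquad(q\in K,\ 0<t\le1).$$

Take the supremum over $q\in K$, let $t\to0^+$, and then let $\varepsilon\to0^+$. This proves Theorem 1. ∎

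## 4. A rate of convergence

This section is not needed for Theorem 1.

**Theorem 2.** *Suppose that $|H(y)-H(y')|\le\omega(|y-y'|)$ for all $y,y'\in\Gamma$, where $\omega:[0,\infty)\to[0,\infty)$ is concave and nondecreasing. Then for each compact $K\subset\Gamma$ there is a constant $C$ such that*

$$\bigl|u(q,t)-a-c\,(N-1)H(q)\sqrt t\,\bigr|\le C\bigl(\sqrt t\;\omega(\sqrt t)+t\bigr)\qquad(q\in K,\ 0<t\le1).$$

After an arbitrarily small decrease of $\rho$, the function $H$ is bounded and uniformly continuous, so such an $\omega$ with $\omega(0^+)=0$ always exists. If $\Gamma$ is $C^{2,\alpha}$ with $0<\alpha\le1$, the error is $O(t^{(1+\alpha)/2})$.

*Proof.* Keep $R,A,m,h,b$ from Section 3. Put $B=B_{R/2}(q)$ and $\theta(s)=\omega(s)+s$.

For $x\in B$, the nearest boundary point $y$ satisfies $|y-q|\le2|x-q|\le R$. Hence $y\in\Gamma\cap K_R$, and $|\kappa_j(y)|\le1/(2R)$ by (3). Differentiating $\nabla d=n(y(x))$ gives the standard formula [7, Lemma 14.17]

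$$\Delta d(x)=\sum_{j=1}^{N-1}\frac{\kappa_j(y)}{1+\kappa_j(y)d(x)}.$$

Each summand differs from $\kappa_j(y)$ by at most $|d(x)|/R^2$. Since $\omega(2s)\le2\omega(s)$, it follows that

$$|\Delta d(x)-h|\le(N-1)\bigl(2\omega(|x-q|)+R^{-2}|x-q|\bigr).$$

For every $\ell>0$, concavity and monotonicity give $\theta(s)\le\theta(\ell)\max(1,s/\ell)\le\theta(\ell)(1+s^2/\ell^2)$. By (4) and (6), there is therefore a constant $C_1$, independent of $q$ and $\ell$, such that

$$|Lw_h|\le\frac{C_1\,\theta(|x-q|)}{\sqrt t}\le\frac{C_1\,\theta(\ell)}{\sqrt t}\Bigl(1+\frac b{\ell^2}\Bigr)\quad\text{in }B\times(0,1].$$

Fix $\ell>0$ and set

$$z=2C_1\theta(\ell)\sqrt t\,\Bigl(1+\frac b{\ell^2}\Bigr)+C_2b,\qquad C_2=\frac{4(1+cm)}{R^2}.$$

Since $Lb\ge0$,

$$Lz\ge\frac{C_1\,\theta(\ell)}{\sqrt t}\Bigl(1+\frac b{\ell^2}\Bigr)\ge|Lw_h|.$$

Moreover $z\ge0$, and $z\ge1+cm\ge|u-w_h|$ on $\partial B\times(0,1]$. The maximum principle, applied to $\pm(u-w_h)-z$, gives $|u-w_h|\le z$ in $B\times(0,1]$.

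This holds for every $\ell>0$. Evaluating at $(q,t)$ and then choosing $\ell=\sqrt t$, we obtain

$$|u(q,t)-a-ch\sqrt t\,|\le2C_1(1+A)\sqrt t\;\theta(\sqrt t)+C_2At,$$

which is the required estimate. ∎
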